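\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{remark}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\n}[1]{\| #1 \|}

\title{Stationary measures of exclusion processes on strips\\
with applications to ladders and two-lane systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite range exclusion processes on a strip which preserve a product measure, regarding them as monotone skew-product semiflows with a conserved mass. The mass makes the height functions uniformly stable and orders the translates of each extremal stationary measure. We prove that blocking measures exist if and only if the flux is positive and has nonzero slope at both extreme densities. Next, we show that no other stationary shock exists, unless the characteristic speed vanishes at one of its ends. As an application, we obtain all the stationary measures for doubly stochastic rates, and in particular for the ladder processes of Bramson and Liggett. For the two-lane process with positive lane-change rates, we settle the existence of blocking measures for all parameters, and we obtain all the stationary measures except for finitely many ratios of the two drifts.
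\end{abstract}

\noindent{\bf Key words.} Exclusion process, monotone skew-product semiflows, stationary measures, blocking measures, shocks, multilane systems

\smallskip
\noindent{\bf AMS subject classifications.} 60K35, 82C22, 37C65

\section{Introduction}\label{intro}
Since Spitzer~\cite{Sp} introduced the exclusion process, the description of all its stationary measures has been one of the central questions about it (see Liggett~\cite{L85}, Chapter VIII). For irreducible, translation invariant rates of finite range on $\Z$, the answer follows from the work of Liggett~\cite{L76}, Bramson and Mountford~\cite{BM} and Bramson {\it et al.}~\cite{BLM}. The extremal stationary measures are the homogeneous product measures and, if there is a drift, the translates of one blocking measure. A measure is called blocking when its configurations are empty far to one side and full far to the other.

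Bramson and Liggett~\cite{BL} began the study of higher dimensions and proposed the ladder $\Z\times\Z_N$ as an intermediate problem. A new possibility appears there. The density per column of a stationary shock must jump by an integer. On $\Z$ this forces the shock to join the empty state to the full one, but on a ladder it leaves room for shocks between intermediate densities. Bramson and Liggett expected that these do not occur.

The closest earlier work is that of Amir {\it et al.}~\cite{ABBS}. They reduce the extremal stationary measures of multilane processes to product measures and shocks of integer amplitude, and prove their rotation invariance on ladders. For two lanes with lane changes in both directions, they complete the classification when both drifts vanish, and in a range of parameters in which explicit product blocking measures are available. They leave two problems open. The first is whether intermediate shocks exist. The second is their conjecture that shocks between the empty and full states exist under a condition which holds, in particular, when both lanes have positive drift.

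In this paper we treat both problems on an arbitrary strip $\Z\times W$ with $N$ lanes, for finite range rates which preserve a product measure. Let $G\colon[0,N]\to\mathbb R$ be the flux. We prove that blocking measures, empty on the left, exist if and only if $G>0$ on $(0,N)$ and $G'(0)>0>G'(N)$. We also prove that any other extremal stationary shock, apart from reflected blocking measures, must have $G'=0$ at one of its two limit densities. For doubly stochastic rates this cannot happen, so that the ladder problem is completely solved. For two lanes and fixed positive lane-change rates, it can happen only for finitely many ratios of the drifts. We do not decide whether additional measures exist in those degenerate cases.

Our skew-product viewpoint follows that of Mu\~noz-Villarragut {\it et al.}~\cite{MNO} for neutral compartmental systems. They order the states through a linear change of variable, obtain uniform stability from monotonicity and the conservation of mass, and show that the minimal sets are copies of the base. A mass balance for the positive part of the difference of two minimal sets then orders and classifies them. An exclusion process is a closed compartmental system with compartments of capacity one, driven by Poisson clocks. An analogue of their change of variable is here the passage to the height function, whose order is preserved up to an error controlled by the mass of the difference of two solutions. We use this stability first to order the translates of a stationary measure, and then to compare the current through a stationary shock with the currents at its two ends.

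Several other ingredients have known precedents. The coupling of particle systems and the balance of discrepancies are due to Liggett~\cite{L76}. The order of heights appears in Ferrari {\it et al.}~\cite{FLS}, and our stability estimate is a quantitative form of the macroscopic stability of~\cite{BM}. Section~\ref{monotone} extends to our setting the reduction to shocks in~\cite{BLM,ABBS}. Our construction of blocking measures combines the entropy method of Guo {\it et al.}~\cite{GPV} with a count of inversions, as used by Cox and Durrett~\cite{CD} and Sturm and Swart~\cite{SS}. The reason why intermediate shocks cannot be stationary is that they are moved by the fluctuations arriving from their two sides, as Ferrari and Fontes~\cite{FF} proved for nearest neighbor jumps on $\Z$. On a strip particles overtake one another, and we use instead a barrier argument on all scales, in the spirit of the monotone schemes of Barles and Souganidis~\cite{BS} and the constructive hydrodynamics of Bahadoran {\it et al.}~\cite{BGRS}.

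The contents are arranged in the following way. Section~\ref{prelim} introduces the model and the standard facts we need. Section~\ref{heights} establishes the stability of the height functions, and Section~\ref{monotone} deduces from it the structure of the extremal stationary measures. The criterion for blocking measures is proved in Section~\ref{blocking}, and intermediate shocks are excluded in Section~\ref{shocks}. Section~\ref{applications} contains the classification and its application to ladders and two-lane systems.

\section{Some preliminaries}\label{prelim}
Let $W$ be a set of $N$ elements and $S=\Z\times W$. The site $a=(x,w)$ lies in the {\em column\/} $x(a)=x$ and in the {\em lane\/} $w$. We consider rates $p\colon S\times S\to[0,\infty)$, vanishing on the diagonal, which satisfy:
\begin{itemize}
\item[(P1)] $p$ is invariant under horizontal translations, and there is an $R\ge1$ such that $p(a,b)=0$ if $|x(a)-x(b)|>R$.
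\item[(P2)] Given two distinct sites, there is a path of positive rates from at least one of them to the other.
\item[(P3)] There are numbers $\lambda_a>0$, depending only on the lane of $a$, such that
\[
\lambda_a\,p(a,b)=\lambda_b\,p(b,a)\quad\text{if }\lambda_a\ne\lambda_b\,,\qquad
\sum_{b:\,\lambda_b=\lambda_a}\big(p(a,b)-p(b,a)\big)=0\quad\text{for each }a\,.
\]
\end{itemize}
These hypotheses are in force throughout the paper. The {\em exclusion process\/} on $X=\{0,1\}^S$ goes from $\eta$ to the configuration $\eta^{ab}$, in which the values at $a$ and $b$ are exchanged, at rate
\[
c_{ab}(\eta)=p(a,b)\,\eta(a)\,(1-\eta(b))\,.
\]
We denote its generator by $L$ and its Feller semigroup by $P_t$. The shift is $(\theta\eta)(x,w)=\eta(x+1,w)$, and $f_x=f\circ\theta^x$ for a function $f$. The number of particles in the column $x$ is $n_x$.

By Theorem 1 of~\cite{BL}, (P3) is exactly the condition for the product measures with marginals $r_a=z\lambda_a/(1+z\lambda_a)$, $z>0$, to be stationary. We add the empty and full states, and denote these measures by $\nu_\rho$, where $\rho=\nu_\rho(n_0)\in[0,N]$. The {\em flux\/} is
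\[
G(\rho)=\nu_\rho(\psi)\,,\qquad \psi=\sum_{x(a)\le0<x(b)}(c_{ab}-c_{ba})\,.
\]
It is real analytic on $[0,N]$ and vanishes at both ends. Our hypotheses are preserved by the reflection of $\Z$, which changes $G$ into $-G$. They are also preserved by the {\em particle-hole symmetry\/}, that is, the reflection followed by $\eta\mapsto1-\eta$, which changes $G(\rho)$ into $G(N-\rho)$.

We attach to each pair $(a,b)$ an independent Poisson clock of rate $p(a,b)$. When it rings, $(\eta(a),\eta(b))$ is replaced by $(\eta(a)\wedge\eta(b),\eta(a)\vee\eta(b))$. This defines a skew-product semiflow over the time shift $\w\mapsto\w{\cdot}t$ of the clocks, which is monotone for the sitewise order of $X$. Several solutions will always be driven by the same clocks, and a stationary law of the joint process is called a {\em stationary coupling\/} of its marginals. Weak limits of time averages over intervals of diverging length are stationary. In particular, any family of stationary measures has a stationary coupling, which can be chosen to keep any order relations and translation invariance of a given coupling. A stationary measure is extremal if and only if the corresponding stationary process is ergodic. We write $\pi\le\pi'$ for the stochastic order. See~\cite{L85} for the general theory.

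Counting chains of successive rings gives the usual finite speed of propagation. There is an $A\ge2$ such that, for $\tau\ge1$ and outside an event of probability at most $e^{-\tau}$, two solutions which initially agree on the columns $|x|\le(A-1)\,\tau$ agree on $|x|\le\tau+R$ during $[0,\tau]$.

Each $\nu_\rho$ is extremal, by the argument of Sethuraman~\cite{Se}. Indeed, an invariant function in $L^2(\nu_\rho)$ has zero Dirichlet form. By (P2) it is then invariant under finite permutations of the columns, and it is constant by the Hewitt--Savage law.

If $f$ depends only on the sites of a finite set $\Lambda$, then
\begin{equation}\label{poly}
\nu_\rho(f)=\frac{P_{f,\Lambda}(z)}{\prod_{a\in\Lambda}(1+z\lambda_a)}\,,\qquad
P_{f,\Lambda}(z)=\sum_{\sigma\in\{0,1\}^\Lambda}f(\sigma)\,\lambda^\sigma z^{|\sigma|}\,,
\end{equation}
where $\lambda^\sigma=\prod_a\lambda_a^{\sigma(a)}$ and $|\sigma|=\sum_a\sigma(a)$. Every polynomial of degree at most $|\Lambda|$ is of the form $P_{f,\Lambda}$.

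\begin{lema}\label{gradient}
Let $f$ be a local function with $\nu_\rho(f)=0$ for all $\rho$. There are a finite set $\Lambda$, containing the sites on which $f$ depends, and a constant $C$ such that, for every function $u$ on $\{0,1\}^\Lambda$,
\[
\Big|\sum_\sigma\lambda^\sigma f(\sigma)\,u(\sigma)\Big|\le
C\sum_\sigma\sum_{a,b\in\Lambda}\lambda^\sigma c_{ab}(\sigma)\,|u(\sigma^{ab})-u(\sigma)|\,.
\]
\end{lema}
\begin{proof}
Take $\Lambda$ connected in the graph whose edges are the pairs with $p(a,b)+p(b,a)>0$. The double sum on the right is a seminorm on a finite dimensional space, and it vanishes only if $u$ is a function of $|\sigma|$. For such a $u$ the left-hand side also vanishes, because $P_{f,\Lambda}=0$.
\end{proof}

From now on, $c$ and $C$ are positive constants which may change from line to line, and $\n{\cdot}_q$ is the $L^q$-norm of a random variable.

\section{Stability of height functions}\label{heights}
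Let $J^\eta_t(x)$ be the net number of particles of a solution $\eta_t$ which pass from the columns $\le x$ to the columns $>x$ during $[0,t]$. The {\em height function\/} is determined by
\[
h^\eta(0,0)=0\,,\qquad h^\eta(t,x)-h^\eta(t,x-1)=n_x(\eta_t)\,,\qquad
h^\eta(t,x)=h^\eta(0,x)-J^\eta_t(x)\,.
\]
A real value of $x$ stands for its integer part. The relation $h^\eta\le h^\zeta$ plays the role of the order $\le_D$ of~\cite{MNO}. It need not be preserved by the semiflow, and in this section we estimate the defect.

A {\em discrepancy\/} of the pair $(\eta,\zeta)$ is a site at which $\eta-\zeta=\pm1$, and it carries that sign. At a ring, either the discrepancies are unchanged, or one of them moves to a site free of discrepancies, or two of opposite sign are annihilated. Let $D_t$ be their number, and let $B_\ell(t)$ be the number of pairs of opposite discrepancies at most $\ell$ columns apart.

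\begin{lema}\label{annihil}
If there are opposite discrepancies at most $\ell$ columns apart at time $t$, then, with conditional probability at least $c_\ell$, an annihilation occurs during $[t,t+1]$ within $C_\ell$ columns of them. Consequently, for fixed initial data,
\begin{equation}\label{pairs}
\E\int_0^\infty B_\ell(t)\,dt\le C_\ell\,D_0\,.
\end{equation}
\end{lema}
\begin{proof}
By (P1) and (P2), the two sites are the ends of a self-avoiding path $a_0,\dots,a_k$ of positive rates, taken from a finite list up to translation. With probability at least $c_\ell$, during $[t,t+1]$ the clocks $(a_0,a_1),\dots,(a_{k-1},a_k)$ ring in this order $k$ times over, and there is no other ring involving the path. Both configurations are then nondecreasing along the path, and hence comparable on it. No discrepancy has left the path, so there has been an annihilation. Each annihilation is counted in this way by a bounded number of pairs. Therefore $\E B_\ell(t)\le C_\ell\,\E(D_t-D_{t+1})$ when $D_0<\infty$, and \eqref{pairs} follows by integration.
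\end{proof}

We order $S$ lexicographically, column first. When $D_0<\infty$, we set $g_t(a)=\sum_{b\le a}(\eta_t(b)-\zeta_t(b))$. At the last site of the column $x$, this is $(h^\eta-h^\zeta)(t,x)$ up to a constant independent of $t$ and $x$.

\begin{prop}\label{stability}
Assume that $D_0<\infty$, let $m\ge\sup g_0$ be an integer and define
\[
\Phi_t=\sum_{a:\,\eta_t(a)\ne\zeta_t(a)}(g_t(a)-m)^+\,.
\]
Then $\n{\Phi_t}_2\le C\,D_0$ and $\sup g_t\le m+\sqrt{2\,\Phi_t}$ for each $t\ge0$.
\end{prop}
\begin{proof}
We have $\Phi_0=0$, and $\Phi_t$ depends only on the word formed by the signs of the discrepancies, read in order. This word changes only at an annihilation, or when a discrepancy jumps over an opposite one. Such transitions occur at rate at most $C\,B_R(t)$. Each of them alters at most $N(R+1)$ partial sums, by at most $2$ each, and possibly deletes two nonnegative terms. Hence $\Phi_t\le C\,Y$, where $Y$ is the total number of these transitions.

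From \eqref{pairs}, $\E Y\le C\,D_0$. The same bound holds, conditionally, for the number of them after the $k$th one, because $D_t$ is nonincreasing. Since $Y^2=\sum_{k=1}^Y(2(Y-k)+1)$, we get $\E Y^2\le C\,D_0^2$.

Finally, $g_t$ starts from $0\le m$ and moves by unit steps, which occur at the discrepancies. If it reaches $m+k$, then $\Phi_t\ge1+\dots+k\ge k^2/2$.
\end{proof}

We will need this estimate in the following local form.

\begin{prop}\label{local}
Let $\tau\ge1$ and $0\le u\le\tau$. Fix two initial configurations, and let $D$ be their number of discrepancies in the columns $|x|\le A\tau$. There is a random variable $\Er_0\ge0$ with $\n{\Er_0}_4\le C\sqrt{1+D}$ such that
\[
\max_{|x|\le\tau}\,(h^\eta-h^\zeta)(u,x)\le\max_{|x|\le A\tau}\,(h^\eta-h^\zeta)(0,x)+\Er_0\,.
\]
\end{prop}
\begin{proof}
Let $\zeta'_0$ be equal to $\zeta_0$ on the columns $|x|\le(A-1)\,\tau$ and to $\eta_0$ elsewhere. Proposition~\ref{stability} gives the inequality with $\zeta'$ in place of $\zeta$ on the left, and with error $N+\sqrt{2\Phi_u}$. Outside an event of probability $e^{-\tau}$, we have $h^{\zeta'}(u,x)=h^\zeta(u,x)$ for $|x|\le\tau$. On that event the difference is at most twice the number of rings across these columns, which is a Poisson variable of mean at most $C\tau^2$. By the Cauchy--Schwarz inequality, its contribution is bounded in $L^4$.
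\end{proof}

\section{Monotone families of stationary measures}\label{monotone}
We now order the stationary measures by means of the mass balance for $(\eta-\zeta)^+$. A coupling is {\em ordered\/} if almost surely $\eta\le\zeta$ or $\zeta\le\eta$. A measure $\pi$ has {\em limits\/} $(\rho_-,\rho_+)$ if $\theta^x\pi\to\nu_{\rho_\pm}$ as $x\to\pm\infty$.

Let $\Psi(\eta,\zeta)$ be the net rate at which positive discrepancies jump from the columns $\le0$ to the columns $>0$. It is a local function, equal to $\psi(\eta)-\psi(\zeta)$ if $\eta\ge\zeta$, and to $0$ if $\eta\le\zeta$. For a stationary coupling $\mu$ and $x<y$, the mean rate of annihilation of positive discrepancies in the columns $(x,y]$ is
\begin{equation}\label{balance}
\mu(\Psi_x)-\mu(\Psi_y)\,.
\end{equation}
By Lemma~\ref{annihil}, $\mu$ is ordered if and only if all these rates vanish.

\begin{lema}\label{order}
Let $\mu$ be a stationary coupling of $\pi$ and $\pi'$.
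\begin{enumerate}
\item[{\rm(i)}] If $\mu$ is ordered and $\pi$, $\pi'$ are extremal, then $\pi\le\pi'$ or $\pi'\le\pi$. If moreover $\pi=\pi'$, then $\eta=\zeta$ almost surely.
\item[{\rm(ii)}] If $\mu$ is translation invariant and the spatial densities of $\eta$ and $\zeta$ are almost surely equal to constants $\rho\le\rho'$, then $\eta\le\zeta$ almost surely.
\item[{\rm(iii)}] If $\pi$ and $\pi'$ have limits $(\rho_-,\rho_+)$ and $(\rho'_-,\rho'_+)$, the total rate of annihilation is
\[
q(\rho_-,\rho'_-)-q(\rho_+,\rho'_+)\,,\qquad q(\rho,\rho')=\big(G(\rho)-G(\rho')\big)\,\mathbf 1_{\{\rho>\rho'\}}\,.
\]
In particular, $\mu$ is ordered if the limits are the same.
\end{enumerate}
\end{lema}
\begin{proof}
(i) The sets $\{\eta\le\zeta\}$ and $\{\zeta\le\eta\}$ are positively invariant. If we condition $\mu$ on one of them having positive measure, we obtain a stationary coupling, whose marginals are still $\pi$ and $\pi'$ by extremality. Both statements follow.

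(ii) The rates \eqref{balance} vanish, so $\mu$ is ordered. By the spatial ergodic theorem, on the set $\{\eta\ge\zeta,\ \eta\ne\zeta\}$ the density of $\eta$ is almost surely larger than that of $\zeta$. Hence this set is null.

(iii) The limit points of $k^{-1}\sum_{x=1}^k\theta^{\pm x}\mu$ are translation invariant stationary couplings of $\nu_{\rho_\pm}$ and $\nu_{\rho'_\pm}$. By (ii), the integral of $\Psi$ with respect to them is $q(\rho_\pm,\rho'_\pm)$. These are therefore the limits of the monotone sequence $\mu(\Psi_x)$.
\end{proof}

The next result needs no information at infinity. As in~\cite{BLM}, we start the coupling from a configuration and its own translate.

\begin{prop}\label{translate}
If $\pi$ is an extremal stationary measure, then $\pi\le\theta\pi$ or $\theta\pi\le\pi$.
\end{prop}
\begin{proof}
Let $\eta_0$ have law $\pi$. Given $T\ge1$, let $\zeta_0=\theta\eta_0$ on the columns $|x|\le2AT$ and $\zeta_0=\eta_0$ elsewhere. Then $D_0\le CT$ and, by telescoping along each lane, $|g_0|\le N$.

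Fix integers $K>N$ and $\ell\ge1$, and divide $S$ into blocks of $\ell$ columns. We split the discrepancies at a time $t\le T$ into three classes. Those with $|g_t|>K$ have mean number at most $CT/(K-N)$, by Proposition~\ref{stability} applied to $(\eta,\zeta)$ and to $(\zeta,\eta)$. Those in a block containing both signs are at most $N\ell B_\ell(t)$ in number. Of the remaining ones there are at most $2K+1$ in each block, and by the finite speed of propagation the mean number of blocks involved is at most $C(1+T/\ell)$. Thus, from \eqref{pairs},
\[
\E D_T\le\frac1T\int_0^T\E D_t\,dt\le\frac{CT}{K-N}+C_\ell+CK\Big(1+\frac T\ell\Big)\,.
\]
Letting $T$, $\ell$ and $K$ tend to infinity in this order, we find that $\E D_T=o(T)$. A second application of \eqref{pairs} gives $\E\int_T^{2T}B_\ell(t)\,dt=o(T)$ for every $\ell$.

Any limit point of the average of the laws of $(\eta_t,\zeta_t)$ over $[T,2T]$ is therefore an ordered stationary coupling. Its marginals are $\pi$ and, by the finite speed of propagation, $\theta\pi$. Lemma~\ref{order}(i) completes the proof.
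\end{proof}

\begin{teor}\label{structure}
Let $\pi$ be an extremal stationary measure different from all the $\nu_\rho$. After a reflection if necessary, $\pi$ has limits $\rho_-<\rho_+$, and
\begin{enumerate}
\item[{\rm(i)}] $\rho_+-\rho_-$ is an integer;
\item[{\rm(ii)}] $G(\rho_-)=G(\rho_+)=\pi(\psi)$, and $G>G(\rho_-)$ on $(\rho_-,\rho_+)$;
\item[{\rm(iii)}] there is a stationary coupling $\xi^-\le\eta\le\xi^+$ of $\nu_{\rho_-}$, $\pi$ and $\nu_{\rho_+}$, in which the law of $(\xi^-,\xi^+)$ is translation invariant.
\end{enumerate}
\end{teor}
\begin{proof}
By Proposition~\ref{translate} we may assume that $\pi\le\theta\pi$. Consider the stationary couplings $(\eta^k)_{k\in\Z}$ of the measures $\theta^k\pi$ with $\eta^k\le\eta^{k+1}$ for all $k$. They form a nonempty compact convex set. It is a face of the set of all stationary laws of the joint process, because the marginals are extremal. We choose an extreme point, which is thus ergodic.

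The monotone limits $\xi^\pm=\lim_{k\to\pm\infty}\eta^k$ are ergodic stationary solutions with translation invariant laws. Their spatial densities are conserved in time, and hence are constants $\rho_\pm$. Lemma~\ref{order}(ii), applied in both directions to a translation invariant stationary coupling with $\nu_{\rho_\pm}$, shows that $\xi^\pm$ has law $\nu_{\rho_\pm}$. So $\pi$ has limits $(\rho_-,\rho_+)$, and they are distinct since $\pi$ is not one of the $\nu_\rho$.

(i) The mass $\sum_a(\eta^1(a)-\eta^0(a))$ has mean $\rho_+-\rho_-$. It is conserved, and so it is almost surely constant.

(ii) The mean current $\pi(\psi_x)$ does not depend on $x$, which gives the equalities. Let $\rho_-<\rho<\rho_+$. The measures $\pi$ and $\nu_\rho$ are extremal and not comparable, so a stationary coupling of them is not ordered. Its rate of annihilation, which is $G(\rho)-G(\rho_+)$ by Lemma~\ref{order}(iii), is therefore positive.

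(iii) We take $\eta=\eta^0$. In a stationary coupling of the law of $(\xi^-,\xi^+)$ with its translate, the two first components coincide, by Lemma~\ref{order}(iii) and (i). So do the two second components. Hence the two laws are equal.
\end{proof}

\begin{nota}
It follows that every stationary coupling of an extremal stationary measure with itself lies on the diagonal. We may apply this to two stationary solutions which are conditionally independent given the clocks. The solution is then of the form $\eta_t=\mathbf c(\w{\cdot}t)$ for a measurable map $\mathbf c$, that is, it is a measurable copy of the base.
\end{nota}

\section{Blocking measures}\label{blocking}
Let $\eta^*$ be the configuration which is empty on the columns $x\le0$ and full on the others. Let $\Xi$ be the countable set of configurations which differ from it at finitely many sites. The {\em mass\/} $M(\eta)=\sum_a(\eta(a)-\eta^*(a))$ is conserved on $\Xi$, and $M(\theta\eta)=M(\eta)+N$. We write $\Xi_k=\{\eta\in\Xi\mid M(\eta)=k\}$. A {\em blocking measure\/} is a stationary probability measure carried by $\Xi$. We first classify these measures by their mass.

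\begin{prop}\label{mass}
If there is a blocking measure, then there is exactly one, $\beta_k$, on each $\Xi_k$. Moreover, $\beta_k$ is extremal, $\beta_k\le\beta_{k+1}$ and $\theta\beta_k=\beta_{k+N}$.
\end{prop}
\begin{proof}
By Lemma~\ref{order}(iii), a stationary coupling of blocking measures on $\Xi_k$ and $\Xi_{k'}$ is ordered. Comparing masses, we get $\eta\le\zeta$ if $k\le k'$, with equality if $k=k'$. This gives the uniqueness, and with it all the stated properties.

By conditioning on the mass, $\beta_k$ exists for some $k$. Couple $\beta_k\le\theta\beta_k$ and insert, between the two configurations, a third one of mass $k'\in(k,k+N)$. A limit point of the time averages is a stationary coupling with the same order. Its middle marginal is carried by $\Xi_{k'}$, because only finitely many configurations lie between two elements of $\Xi$, so that the averages are tight in $\Xi_{k'}$. Translations provide the remaining masses.
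\end{proof}

We will show that existence is equivalent to the following strict form of Oleinik's entropy condition:
\begin{itemize}
\item[(G1)] $G>0$ on $(0,N)$, and $G'(0)>0>G'(N)$.
\end{itemize}
We say that $x$ is an {\em interface\/} of $\eta$ if $\eta$ is not constant on the union of the columns $x$ and $x+1$. For $\eta\in\Xi$, let $I(\eta)\ge1$ be the number of interfaces. The total jump rate $Q=\sum_{a,b}c_{ab}$ satisfies $Q\le C\,I$.

\begin{lema}\label{positive}
If {\rm(G1)} holds, then $\psi=\psi'+f$, where $\psi'$ and $f$ are local functions vanishing on the empty and full configurations, $\nu_\rho(f)=0$ for all $\rho$, and $\sum_x\psi'_x\ge c\,I$ on $\Xi$.
\end{lema}
\begin{proof}
Let $\Lambda$ be a union of consecutive columns which contains the columns $0$, $1$ and the sites on which $\psi$ depends. By (G1) and \eqref{poly}, $P_{\psi,\Lambda}(z)=z\,P(z)$, where $P$ has degree $|\Lambda|-2$ and is positive on $[0,\infty)$. P\'olya's theorem (\cite{HLP}, Theorem 56) states that, for a polynomial positive on $[0,\infty)$ and $\lambda>0$, its product with $(1+\lambda z)^k$ has only positive coefficients if $k$ is large.

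Adding $k$ columns to $\Lambda$ multiplies $P_{\psi,\Lambda}$ by $\prod_{x(a)=0}(1+\lambda_az)^k$. We may thus assume that the coefficients of $P_{\psi,\Lambda}$ of degrees $1,\dots,|\Lambda|-1$ are positive. Let $\psi'$ be the conditional expectation of $\psi$ given the number of particles in $\Lambda$, which is the same for all $\nu_\rho$ with $0<\rho<N$. It vanishes if $\Lambda$ is empty or full, and it is positive otherwise. The result follows.
\end{proof}

\begin{prop}\label{interfaces}
Assume {\rm(G1)}. For $0<\delta\le1$, let $\mu_\delta$ be the law of the solution starting from $\eta^*$, evaluated at an independent exponential time of rate $\delta$. Then $\sup_\delta\mu_\delta(I)<\infty$.
\end{prop}
\begin{proof}
We write $\mu=\mu_\delta$, and define on $\Xi_0$
\[
V(\eta)=\sum_a\big|x(a)-\tfrac12\big|\,|\eta(a)-\eta^*(a)|\,,\qquad
m(\eta)=\prod_a\lambda_a^{\eta(a)-\eta^*(a)}\,,\qquad u=\frac\mu m\,.
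\]
A jump from $a$ to $b$ changes $V$ by $x(a)-x(b)$, so $LV=-\sum_x\psi_x$. For each $\ep>0$, the sums $Z_\ep=\sum_\eta m(\eta)\,e^{-\ep V(\eta)}\ge1$ and $\sum_\eta e^{-V(\eta)}$ are bounded by convergent products over the sites.

The width of the region in which $\eta_t\ne\eta^*$ grows at most like a constant multiple of a Poisson process. Hence $V$, $Q$ and $\log m$ have moments of all orders under $\mu$. Since $\mu\{\eta\mid\mu(\eta)\le e^{-V(\eta)-k}\}\le C\,e^{-k}$, the same is true for $\log u$. The equation $\mu L=\delta\,(\mu-\mathbf 1_{\eta^*})$ can therefore be summed against $V$ and against $\log u$ over the support of $\mu$, with absolutely convergent series. We obtain
\begin{equation}\label{two}
\sum_x\mu(\psi_x)=-\delta\,\mu(V)\,,\qquad
\mu(L\log u)\ge\delta\,\mu(\log u)\ge-\ep\,\delta\,\mu(V)-\log Z_\ep\,,
\end{equation}
where we have used $u(\eta^*)\le1$ and Jensen's inequality.

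By (P3), the function $F(a,b)=\lambda_b\,p(b,a)/\lambda_a-p(a,b)$ is antisymmetric and $\sum_bF(a,b)=0$. It follows that $\sum_{a,b}F(a,b)\,\eta(a)(1-\eta(b))$ does not change when $\eta$ is modified at one site. It is thus a constant $\gamma$ on $\Xi$, and
\[
\sum_{\eta,a,b}m(\eta)\,c_{ab}(\eta)\,u(\eta^{ab})=\mu(Q)+\gamma\,.
\]
In particular, the quantity
\[
\Di=\sum_{\eta,a,b}m(\eta)\,c_{ab}(\eta)\Big(\sqrt{u(\eta^{ab})}-\sqrt{u(\eta)}\Big)^2
\]
is finite. The inequality $s\log(s'/s)\le s'-s-(\sqrt{s'}-\sqrt s)^2$, whose left-hand side is $0$ for $s=0$, gives $\mu(L\log u)\le\gamma-\Di$. Hence
\begin{equation}\label{entropy}
\Di\le\gamma+\ep\,\delta\,\mu(V)+\log Z_\ep\,.
\end{equation}

Let $f$ be the function of Lemma~\ref{positive}. We apply Lemma~\ref{gradient} to each translate of $f$, with the outside configuration fixed and $u$ extended by zero off $\Xi_0$. Since $|s'-s|\le(\sqrt{s'}-\sqrt s)^2+2\sqrt s\,|\sqrt{s'}-\sqrt s|$, this yields
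\[
\sum_x|\mu(f_x)|\le C\big(\Di+\sqrt{\Di\,\mu(Q)}\big)\,.
\]
Together with Lemma~\ref{positive}, the bound $Q\le CI$ and the first relation in \eqref{two}, we get
\[
\delta\,\mu(V)+c\,\mu(I)\le C_1\,\Di\,,
\]
with constants independent of $\delta$. Choosing $\ep=1/(2C_1)$ in \eqref{entropy}, we conclude that $\Di\le2\gamma+2\log Z_\ep$, and the bound on $\mu(I)$ follows.
\end{proof}

\begin{teor}\label{existence}
There is a blocking measure if and only if {\rm(G1)} holds.
\end{teor}
\begin{proof}
Assume (G1). Let $X^0$ be the locally compact space of the nonconstant configurations. It is covered by the compact open sets $U_x=\{\eta\mid x\text{ is an interface of }\eta\}$. The translation invariant measures $\widehat\mu_\delta=\sum_x\theta^x\mu_\delta$ satisfy $\widehat\mu_\delta(U_x)=\mu_\delta(I)\le C$. They converge vaguely on $X^0$, along a sequence $\delta\to0$, to a translation invariant measure $\widehat\mu$. From $\mu_\delta P_t\le e^{\delta t}\mu_\delta$ and the Feller property, $\widehat\mu P_t\le\widehat\mu$ on $X^0$.

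We claim that $\widehat\mu(\Xi)>0$. Passing to a subsequence, there is a $k$ with $\mu_\delta(I=k)\ge c$. Condition on this event and let $x_1<\dots<x_k$ be the interfaces. By compactness and Skorokhod's representation, we may assume that the configurations $\theta^{x_i}\eta$ converge almost surely, and that so do the gaps $x_{i+1}-x_i$ in $\N\cup\{\infty\}$. The infinite gaps divide the interfaces into groups. Between two consecutive groups $\eta$ is constant, and it is $0$ before the first group and $1$ after the last. Some group has therefore the value $0$ on its left and $1$ on its right. For an index $i$ in that group, the limit of $\theta^{x_i}\eta$ belongs to $\Xi$. Since the law of each of these limits is bounded by $\widehat\mu/c$, the claim follows.

Choose $j$ with $\widehat\mu(\Xi_j)>0$. Distinct elements of $\Xi_j$ lie in distinct orbits of $\theta$, and each of these orbits meets $U_0$. Hence $\widehat\mu(\Xi_j)\le\widehat\mu(U_0)<\infty$. The restriction $\beta$ of $\widehat\mu$ to $\Xi_j$ satisfies $\beta P_t\le\beta$, and both sides have the same finite total mass. So they are equal, and a multiple of $\beta$ is a blocking measure.

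Conversely, assume that there is a blocking measure. Theorem~\ref{structure}(ii), applied to $\beta_0$, shows that $G>0$ on $(0,N)$. Suppose that $G'(0)=0$, and let $Y_t$ be the position of a single particle starting from a site $a$ with $\beta_0(\eta(a)=1)\ge1/2$. By (P2) and (P3), its lane is an irreducible Markov chain with invariant measure $\lambda$. Its mean velocity is
\[
\sum_{x(b)\le0<x(b')}\big(\lambda_b\,p(b,b')-\lambda_{b'}\,p(b',b)\big)\Big/\sum_{x(b)=0}\lambda_b=G'(0)=0\,.
\]
Thus $x(Y_t)$ is a martingale up to a function of the lane. Its asymptotic variance is positive, since $x(Y_t)$ is unbounded by (P2). By monotonicity and the central limit theorem, for every $k$ the $\beta_0$-probability of finding a particle to the left of the column $-k$ is at least $1/4$. This is impossible on $\Xi$, so $G'(0)>0$. The particle-hole symmetry gives $G'(N)<0$.
\end{proof}

\section{Fluctuations of stationary shocks}\label{shocks}
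This section shows that a stationary shock with nonzero characteristic speeds must join the empty state to the full one. We begin with the fluctuations in equilibrium. For a solution $\xi$ with initial law $\nu_{\rho'}$, we write
\[
\wt h(t,x)=h^\xi(t,x)-\rho'x+G(\rho')\,t\,.
\]
Part (ii) below is a form of the Boltzmann--Gibbs principle of Brox and Rost~\cite{BR}. We prove it because we need it on a strip and with a varying density.

\begin{lema}\label{equilibrium}
{\rm(i)} Uniformly in $\rho'$, $\big\|\max_{|x|\le k}|\wt h(t,x)|\big\|_4\le C\sqrt{1+t+k}$.

{\rm(ii)} Let $\rho\in[0,N]$ and $v=G'(\rho)$. As $t\to\infty$ and $\rho'\to\rho$, uniformly in $x$,
\[
\n{\wt h(t,x)-\wt h(0,x-vt)}_2=o(\sqrt t)\,.
\]
\end{lema}
\begin{proof}
(i) At a fixed time, the increments of $\wt h$ in $x$ are independent, bounded and centered. By Doob's inequality it suffices to estimate $J_t(0)-G(\rho')\,t$ for $t\ge1$. Let $k=\lceil t\rceil$. The current $J_t(0)$ differs from $k^{-1}\sum_{x=1}^kJ_t(x)$ by at most $C\sqrt k$ in $L^4$, by the bounds on the increments at the times $0$ and $t$. Each $J_t(x)$ is $\int_0^t\psi_x(\xi_s)\,ds$ plus a martingale of $L^4$-norm at most $C\sqrt t$. Finally, $\n{k^{-1}\sum_{x=1}^k\psi_x-G(\rho')}_4\le C/\sqrt k$ at each time. Minkowski's inequality gives the result.

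(ii) We first show that $\varphi=\psi-G(\rho)-v\,(n_0-\rho)$ can be written as $\varphi'+f$, with local functions such that $f$ has mean zero under all the product measures and
\[
\Sigma=\sum_x|\mathrm{Cov}_{\nu_{\rho'}}(\varphi',\varphi'_x)|
\]
is as small as we wish for $\rho'$ near $\rho$. If $\rho\in\{0,N\}$, we take $\varphi'=\varphi$. Otherwise, let $z_0$ correspond to $\rho$, so that $P_{\varphi,\Lambda}$ is divisible by $(z-z_0)^2$. The density of a fixed lane $w$, of weight $\lambda$, satisfies $r(z)-r(z_0)=c\,(z-z_0)/(1+\lambda z)$. By \eqref{poly}, there is a function $\varphi^0$ on $\{0,1\}^\Lambda$ whose mean is, for every $z$, that of $\varphi$ divided by $(r(z)-r(z_0))^2$. Take a column $y$ to the right of $\Lambda$, and set
\[
\varphi'=\frac1k\sum_{i=1}^k\varphi^0\cdot\big(\eta(y,w)-r(z_0)\big)\big(\eta(y+i,w)-r(z_0)\big)\,.
\]
This function has the same means as $\varphi$. The $k$ summands and all their translates are mutually orthogonal under $\nu_\rho$, as is seen by looking at the two rightmost factors. Hence $\Sigma\le C/k$ at $\rho'=\rho$, and $\Sigma$ is continuous in $\rho'$.

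Next, let $\nu=\nu_{\rho'}$ and $F=\sum_x\alpha_xf_x$, a finite sum. Lemma~\ref{gradient} and the Cauchy--Schwarz inequality give
\[
|\nu(Fu)|\le B\,\Di(u)^{1/2}\,,\qquad B^2=C_f\sum_x\alpha_x^2\,,\qquad \Di(u)=-\nu(u\,Lu)\,,
\]
for local $u$, and hence on the domain of $L$. We use the resolvent argument of Kipnis and Varadhan~\cite{KV}. The solution of $u/T-Lu=F$ satisfies $\Di(u)\le B^2$ and $\n u_2^2\le TB^2$, and its Dynkin martingale has variance $2T\Di(u)$ at time $T$. Therefore
\begin{equation}\label{KV}
\Big\|\int_0^TF(\xi_s)\,ds\Big\|_2\le5B\sqrt T\,.
\end{equation}

By translation invariance we may take $x=vt$. Let $\chi$ be a smooth probability density supported in $[-\ep,\ep]$, and define
\[
\alpha_x(s)=\frac1t\,\chi\Big(\frac{x-vs}t\Big)\,,\qquad Y(s)=\sum_x\alpha_x(s)\,\wt h(s,x)\,.
\]
For $s\le t$ we have $\n{Y(s)-\wt h(s,vs)}_2\le C\sqrt{\ep t}+o(\sqrt t)$. Dynkin's formula and a summation by parts give
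\[
Y(t)-Y(0)=-\int_0^t\sum_x\alpha_x(s)\,\big(\varphi_x(\xi_s)-\nu(\varphi)\big)\,ds+\mathcal R\,.
\]
Here $\mathcal R$ consists of a martingale, of variance at most $C\int_0^t\sum_x\alpha_x^2\,ds$, and a Taylor remainder controlled by (i). Thus $\n{\mathcal R}_2\le C_\chi$.

By stationarity, the contribution of $\varphi'-\nu(\varphi')$ to the integral is at most $C_\chi\sqrt{\Sigma\,t}$ in $L^2$. For that of $f$, we divide $[0,t]$ into $l$ equal intervals and freeze $\alpha_x(s)$ on each. The error is at most $C_{\chi,f}\sqrt t/l$, and the frozen integrals are bounded in $L^2$ as $t\to\infty$, by \eqref{KV}. We divide by $\sqrt t$ and let successively $t\to\infty$ with $\rho'\to\rho$, $l\to\infty$, $k\to\infty$ and $\ep\to0$.
\end{proof}

In the rest of the section, $\xi^-\le\eta\le\xi^+$ is the stationary coupling of Theorem~\ref{structure}. We denote the heights of $\xi^\pm$ by $h^\pm$, and set
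\[
\Delta=\rho_+-\rho_-\,,\qquad \Gamma(s)=G(\rho_-+s)-G(\rho_-)\,,\qquad H=h^\eta-h^-\,.
\]
The function $H$ is nondecreasing in $x$, and
\begin{equation}\label{excess}
\E H(t,0)=0\,,\qquad \lim_{x\to-\infty}\E\big(n_x(\eta)-n_x(\xi^-)\big)=0\,.
\end{equation}
The following lemma says that $H$ is an approximate subsolution of $H_t+\Gamma(H_x)=0$.

\begin{lema}\label{step}
Let $t_0\ge0$, $\tau\ge2$, $u\in[\tau/2,\tau]$, $y_0\in\Z$ and $s\in[0,\Delta]$. There is a random variable $\Er\ge0$ with $\n\Er_4\le C\sqrt\tau$ such that, whenever $|y-y_0|\le\tau$,
\[
H(t_0+u,y)\le\max_{|y'-y_0|\le A\tau}\big\{H(t_0,y')+s\,(y-y')\big\}-\Gamma(s)\,u+\Er\,.
\]
Moreover, $\E\,\Er=o(\sqrt\tau)$ along any sequence of parameters with $\tau\to\infty$, $s=O(\tau^{-1/2})$ and $y_0+A\tau\le0$.
\end{lema}
\begin{proof}
At time $t_0$ we fill the empty sites of $\xi^-$ independently, with probabilities chosen to produce a configuration $\xi\ge\xi^-$ of law $\nu_{\rho_-+s}$. We let it evolve with the same clocks. Let $U=h^\xi-h^-$, normalized by $U(t_0,y_0)=0$, and
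\[
\Er_1=\max_{|y-y_0|\le A\tau}|U(t_0,y)-s\,(y-y_0)|\,,\qquad
\Er_2=\max_{|y-y_0|\le\tau}|U(t_0+u,y)-s\,(y-y_0)+\Gamma(s)\,u|\,.
\]
Since $H=(h^\eta-h^\xi)+U$, Proposition~\ref{local}, applied conditionally at time $t_0$, gives the inequality with $\Er=\Er_0+\Er_1+\Er_2$. We have $\n{\Er_0}_4\le C\sqrt\tau$. The numbers of particles added to different columns are independent, so $\n{\Er_1}_4\le C\sqrt{1+s\tau}$. Lemma~\ref{equilibrium}(i) gives $\n{\Er_2}_4\le C\sqrt\tau$.

Consider now a sequence as in the last statement. By \eqref{excess}, the mean number of discrepancies of $(\eta,\xi)$ in the window is $o(\tau)$, and so $\E\,\Er_0=o(\sqrt\tau)$. Also $\E\,\Er_1=O(\tau^{1/4})$. Let $v=G'(\rho_-)$. By Lemma~\ref{equilibrium}(ii) for $\xi$ and $\xi^-$, the variance of $U(t_0+u,y)-U(t_0,y-vu)$ is $o(\tau)$. Hence so is that of $U(t_0+u,y)$, uniformly for $|y-y_0|\le\tau$. This last function is nondecreasing in $y$, and its mean $s\,(y-y_0)-\Gamma(s)\,u$ varies by $O(\sqrt\tau)$ over the window. Comparing with finitely many equally spaced values of $y$, we see that $\Er_2/\sqrt\tau\to0$ in probability. The $L^4$ bound gives convergence in mean.
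\end{proof}

We now iterate this estimate against a barrier, with time steps proportional to the distance from the shock. In this way the errors of the different scales can be summed.

\begin{prop}\label{currents}
If $G'(\rho_-)\,G'(\rho_+)\ne0$, then $\E\,|J^\eta_t(0)-J^{\xi^\pm}_t(0)|=o(\sqrt t)$ as $t\to\infty$.
\end{prop}
\begin{proof}
By the particle-hole symmetry it is enough to treat $\xi^-$. By \eqref{excess}, it then suffices to prove that $\E H(t,0)^+=o(\sqrt t)$. The hypothesis and Theorem~\ref{structure}(ii) provide a $c_0>0$ with
\[
\Gamma(s)\ge c_0\min(s,\Delta-s)\quad\text{for each }s\in[0,\Delta]\,.
\]

{\em The barrier.} Fix $\kappa\in(0,1)$ and a large $K$, and let $t$ be large depending on them. The constants below do not depend on $\kappa$, $K$ or $t$. Set
\[
x_0=-\lceil K^2\sqrt t\,\rceil\,,\qquad \ell=\kappa^{4/3}t^{1/3}\,,\qquad
d(y)=\ell+|y-x_0|\,,\qquad \sigma(y)=\frac\Delta2\Big(\frac\ell{d(y)}\Big)^{3/4}.
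\]
Let $e=\sigma$ to the left of $x_0$, and $e=\max(\sigma,K/\sqrt t)$ to its right. We define $\phi$ by $\phi(x_0)=0$, with $\phi'=e$ to the left of $x_0$ and $\phi'=\Delta-e$ to its right. Then $\phi'$ is continuous, $\Gamma(\phi')\ge c_0\,e$, and $|\phi''|=|e'|\le e/d$ almost everywhere.

Let $0<\delta\le1/(4(A+1))$, and let $\tau(y)$ be the number of the form $2^{-k}t$, $k\in\Z$, which lies in $(\delta\,d(y)/2,\,\delta\,d(y)]$. On the interval of radius $(A+1)\,\tau(y)$ centered at $y$, the ratio $d/d(y)$ stays in $[3/4,5/4]$, and $e$ varies by a bounded factor. We can therefore fix $\delta$ so small that, for $y_0$ and $y'$ in that interval,
\begin{equation}\label{taylor}
|\phi(y)-\phi(y')-\phi'(y_0)\,(y-y')|\le\tfrac14\,c_0\,e(y_0)\,\tau(y)\,.
\end{equation}

A {\em box of generation\/} $k\ge0$ is a quadruple $B=(\tau,t_0,u,y_0)$ in which $\tau=2^{-k}t$, $t_0\in[0,t)$ is a multiple of $\tau$, $u\in\{\tau/2,\tau\}$, and $y_0$ is a multiple of $\lfloor\tau\rfloor$ within distance $\tau$ of some $y$ with $\tau(y)=\tau$. There are at most $C\,2^k$ such boxes. Let $\Er_B$ be the variable of Lemma~\ref{step} for $s=\phi'(y_0)$, and let $S_B=c_0\,e(y_0)\,\tau/4$.

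{\em The iteration.} We construct a chain of points, backward in time, starting from $(t,x_0)$. Suppose that we are at $(t',y)$, where $t'>0$ is a multiple of $\tau/2$ and $\tau=\tau(y)$. Let $t_0$ be the largest multiple of $\tau$ smaller than $t'$, let $u=t'-t_0$, and let $y_0$ be a multiple of $\lfloor\tau\rfloor$ nearest to $y$. By Lemma~\ref{step}, \eqref{taylor} and $\Gamma(s)\,u\ge2S_B$, there is a $y'$ with $|y'-y|\le(A+1)\,\tau$ such that
\[
H(t',y)-\phi(y)\le H(t_0,y')-\phi(y')+\Er_B-S_B\,.
\]
Since $\tau(y')\le2\tau$, the time $t_0$ is a multiple of $\tau(y')/2$, and we continue from $(t_0,y')$. As $|y'-y|\le2(A+1)\,u$, the chain stays within $2(A+1)\,t$ of $x_0$. Hence $\tau\le t$ along it, and each step does correspond to a box. The chain reaches time $0$ after finitely many steps and uses no box twice. Consequently,
\begin{equation}\label{chain}
H(t,x_0)\le\max_{|y-x_0|\le2(A+1)t}\big(H(0,y)-\phi(y)\big)+\sum_B(\Er_B-S_B)^+\,.
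\end{equation}

{\em The initial term.} The integral of $\sigma$ over the range of $y$ in \eqref{chain} is at most $C\kappa\sqrt t$. For $y\le0$ we have $H(0,y)\le0$ and $\phi(y)\ge-C\kappa\sqrt t$. For $y>0$ we have
\[
\phi(y)\ge\Delta\,y+(\Delta K^2-CK)\sqrt t\,,\qquad
H(0,y)\le(h^+-h^-)(0,y)\le\Delta\,y+F\,,
\]
where $F$ does not depend on $y$ and $\n F_2\le C\sqrt t$, by Lemma~\ref{equilibrium}(i). The positive part of the maximum has therefore mean at most $C(\kappa+1/K)\sqrt t$.

{\em The errors.} We use $\E(\Er_B-S_B)^+\le\E\,\Er_B^4/S_B^3\le C\tau^2/S_B^3$. In generation $k$ we have $S_B\ge c\,\kappa\,2^{-k/4}\sqrt t$, so the whole generation contributes at most $C\kappa^{-3}2^{-k/4}\sqrt t$.

For fixed $k$ and $t\to\infty$ there is a second bound. If $y_0<x_0$, then $s=O(\tau^{-1/2})$ and $y_0+A\tau\le0$, and the box contributes $o(\sqrt t)$ by Lemma~\ref{step}. If $y_0\ge x_0$, then $S_B\ge c\,K\,2^{-k}\sqrt t$, and these boxes contribute at most $C\,4^kK^{-3}\sqrt t$ in all.

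Finally, \eqref{excess} gives $\E(H(t,0)-H(t,x_0))=o(\sqrt t)$, and this difference is nonnegative. We have proved that
\[
\limsup_{t\to\infty}\frac{\E H(t,0)^+}{\sqrt t}\le C\Big(\kappa+\frac1K+
\sum_{k\ge0}\min\big(\kappa^{-3}2^{-k/4},\,4^kK^{-3}\big)\Big)\,.
\]
It remains to let $K\to\infty$ and then $\kappa\to0$.
\end{proof}

The two ends of the shock thus carry the same current fluctuations. But these fluctuations travel in opposite directions, and so they must vanish.

\begin{teor}\label{noshock}
Let $\pi$ be an extremal stationary measure with limits $\rho_-<\rho_+$. If $G'(\rho_-)\,G'(\rho_+)\ne0$, then $\rho_-=0$ and $\rho_+=N$.
\end{teor}
\begin{proof}
By Theorem~\ref{structure}(ii), $v=G'(\rho_-)$ and $v'=-G'(\rho_+)$ are positive. Let
\[
Y^\pm=\big(h^\pm(t,0)-h^\pm(0,0)\big)-\big(h^\pm(2t,vt)-h^\pm(t,vt)\big)\,.
\]
The process $(\xi^-,\xi^+)$ is stationary in time and in space, by Theorem~\ref{structure}(iii). Proposition~\ref{currents} therefore yields $\E|Y^+-Y^-|=o(\sqrt t)$.

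By Lemma~\ref{equilibrium}(ii), both terms of $Y^-$ are equal to $\wt h^-(0,-vt)-G(\rho_-)\,t$, up to $o(\sqrt t)$ in $L^2$. Hence $\n{Y^-}_2=o(\sqrt t)$. In the same way, up to such an error,
\[
Y^+=\sum_{0<x\le v't}\big(n_x(\xi_0^+)-\rho_+\big)-\sum_{(v+v')t<x\le(v+2v')t}\big(n_x(\xi_0^+)-\rho_+\big)\,.
\]
The two ranges are disjoint, so $Y^+/\sqrt t$ converges in law to a normal variable of variance $2v'\,\mathrm{Var}_{\nu_{\rho_+}}(n_0)$. This variance must be zero, that is, $\rho_+=N$. The particle-hole symmetry gives $\rho_-=0$.
\end{proof}

\section{Stationary measures of ladders and two-lane systems}\label{applications}
We can now list the extremal stationary measures, under the following nondegeneracy hypothesis on the flux:
\begin{itemize}
\item[(G2)] If $0\le\rho<\rho'\le N$, $\rho'-\rho$ is an integer, $G(\rho)=G(\rho')$ and $G\ne G(\rho)$ at every point of $(\rho,\rho')$, then $G'(\rho)\,G'(\rho')\ne0$.
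\end{itemize}
It holds whenever $G$ is concave or convex, and in particular if $G\equiv0$. By {\em reflected blocking measures\/} we mean the mirror images of the measures $\beta_k$ of the reflected process.

\begin{teor}\label{main}
Assume {\rm(P1--P3)} and {\rm(G2)}. The extremal stationary measures are the product measures $\nu_\rho$, $0\le\rho\le N$, together with
\begin{enumerate}
\item[{\rm(i)}] the blocking measures $\beta_k$, $k\in\Z$, if $G>0$ on $(0,N)$;
\item[{\rm(ii)}] the reflected blocking measures, if $G<0$ on $(0,N)$;
\item[{\rm(iii)}] no other measure, if $G$ vanishes somewhere on $(0,N)$.
\end{enumerate}
\end{teor}
\begin{proof}
If $G>0$ on $(0,N)$, then (G2) implies (G1). Thus the listed measures exist and are extremal, by Theorem~\ref{existence}, Proposition~\ref{mass} and reflection.

Let $\pi$ be extremal and different from all the $\nu_\rho$. After a reflection, Theorem~\ref{structure}, (G2) and Theorem~\ref{noshock} show that it has limits $(0,N)$ and that $G>0$ on $(0,N)$. By Lemma~\ref{order}, $\pi$ is comparable with every $\beta_k$. Since $\beta_k$ tends to $\nu_0$ and $\nu_N$ as $k\to-\infty$ and $k\to\infty$, we have $\beta_{-k}\le\pi\le\beta_k$ for large $k$. Hence $\pi$ is carried by $\Xi$. Being extremal, it is carried by a single $\Xi_j$, and $\pi=\beta_j$.
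\end{proof}

The rates are {\em doubly stochastic\/} if $\sum_bp(a,b)=\sum_bp(b,a)$ for each $a$. This is the case for the ladder processes of~\cite{BL}, and more generally whenever $W$ is a finite group and $p$ is invariant under $\Z\times W$. No nondegeneracy hypothesis is then needed.

\begin{teor}\label{ladder}
Let $p$ be doubly stochastic and satisfy {\rm(P1)} and {\rm(P2)}, and let
\[
\gamma=\sum_{x(a)\le0<x(b)}\big(p(a,b)-p(b,a)\big)\,.
\]
The extremal stationary measures are the homogeneous product measures together with the $\beta_k$, $k\in\Z$, if $\gamma>0$, the reflected blocking measures if $\gamma<0$, and no other measure if $\gamma=0$.
\end{teor}
\begin{proof}
Hypothesis (P3) holds with $\lambda\equiv1$, and $G(\rho)=\gamma\,\rho\,(N-\rho)/N^2$ satisfies (G2).
\end{proof}

\begin{nota}
Let $q$ be finite range rates on $\Z$ satisfying (P2). Take $p((x,w),(y,w'))=q(y-x)$ for $x\ne y$, and rate $1$ between distinct sites of a column. The numbers $n_x$ then form the partial exclusion process, with rates $q(y-x)\,n_x\,(N-n_y)$. Each of its stationary measures lifts to the strip, by time averaging of an arbitrary lift. By Theorem~\ref{ladder}, they are all mixtures of products of binomial laws and of the images of the blocking measures, or of the reflected ones.
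\end{nota}

Finally, we consider the two-lane process of~\cite{ABBS}, with $W=\{0,1\}$. A particle in the lane $w$ jumps one step to the right at rate $d_w$ and one step to the left at rate $l_w$, where $d_w+l_w>0$. It changes lane at rate $\alpha_w>0$. The drifts are $\gamma_w=d_w-l_w$.

\begin{teor}\label{twolane}
{\rm(i)} The two-lane process has a blocking measure if and only if
\[
\alpha_1\gamma_0+\alpha_0\gamma_1>0\quad\text{and}\quad\alpha_0\gamma_0+\alpha_1\gamma_1>0\,.
\]
In particular, it has one whenever both drifts are positive.

{\rm(ii)} If $\alpha_0=\alpha_1$, its extremal stationary measures are those of Theorem~{\rm\ref{main}} for all values of the drifts. If $\alpha_0\ne\alpha_1$, the same is true except possibly for finitely many ratios $\gamma_0:\gamma_1$, which depend only on $\alpha_0/\alpha_1$.
\end{teor}
\begin{proof}
Hypotheses (P1--P3) hold with weights $\lambda_0=\alpha_1$ and $\lambda_1=\alpha_0$ on the two lanes. The flux is $G=\gamma_0\chi_0+\gamma_1\chi_1$, where $\chi_w=r_w(1-r_w)$ and $r_w$ is the density of the lane $w$.

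(i) As $z$ goes from $0$ to $\infty$, the quotient
\[
\frac{\chi_1}{\chi_0}=\frac{\alpha_0}{\alpha_1}\Big(\frac{1+\alpha_1z}{1+\alpha_0z}\Big)^2
\]
goes monotonically from $\alpha_0/\alpha_1$ to $\alpha_1/\alpha_0$. Condition (G1) says that $G/\chi_0$ is positive on $[0,N]$, and so it is equivalent to the two inequalities. Theorem~\ref{existence} applies.

(ii) The case $\alpha_0=\alpha_1$ is contained in Theorem~\ref{ladder}. Let $\alpha_0\ne\alpha_1$, and consider the analytic curve $\chi=(\chi_0,\chi_1)$ on $[0,2]$. Its derivative never vanishes, because $r_0$ and $r_1$ are never simultaneously $1/2$. If (G2) fails for $(\rho,\rho')$, then $(\gamma_0,\gamma_1)$ is nonzero, and it is orthogonal to $\chi(\rho')-\chi(\rho)$ and to one of $\chi'(\rho)$, $\chi'(\rho')$. Each pair $(\rho,\rho')$ thus accounts for at most two ratios.

Apart from $(0,2)$, we must have $\rho'=\rho+1$, with $\rho\in[0,1]$ a zero of one of the analytic functions
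\[
\det\big(\chi'(\rho),\,\chi(\rho+1)-\chi(\rho)\big)\,,\qquad
\det\big(\chi'(\rho+1),\,\chi(\rho+1)-\chi(\rho)\big)\,.
\]
Now $\chi(0)=\chi(2)=0$, while $\chi(1)$, $\chi'(0)$ and $\chi'(2)$ are nonzero multiples of $(1,1)$, $(\alpha_1,\alpha_0)$ and $(\alpha_0,\alpha_1)$, respectively. So the first function does not vanish at $\rho=0$, and the second does not vanish at $\rho=1$. Both have finitely many zeros, and the proof is complete.
\end{proof}

\end{document}
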